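\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\title{Viscosity and shocks in random anharmonic chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}
\newtheorem{defini}{Definition}
\newtheorem{proposi}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{rem}{Remark}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\EE}{{\bf E}}
\newcommand{\Oo}{{\cal O}}
\newcommand{\Ff}{{\cal F}}
\newcommand{\Nn}{{\cal N}}
\newcommand{\Ee}{{\cal E}}
\newcommand{\ee}{{\bf e}}
\newcommand{\ep}{\epsilon}
\newcommand{\ii}{\imath}
\newcommand{\qed}{\hfill $\Box$\vspace{.2cm}}

\begin{document}

\maketitle

\begin{abstract}
A Fermi-Pasta-Ulam-Tsingou chain with independent random masses and
springs is a Hamiltonian system without friction or noise. It is shown
that for almost every such chain, at any fixed strength of the
disorder, waves of length $1/\ep$ and amplitude $\ep$ follow the
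viscous Burgers equation up to times of order $\ep^{-2}$. The
viscosity is explicit and the exponent in the error bound is optimal.
For slightly larger amplitudes the chain converges to the entropy
solution of the inviscid Burgers equation, also after shocks have
formed. The proof treats zero frequency as a critical energy, at which
all transfer matrices commute.
\end{abstract}

\section{Introduction}

Since the work of Zabusky and Kruskal \cite{ZK}, long waves in
anharmonic chains have been associated with the Korteweg-de Vries (KdV)
equation. For waves of length $1/\ep$ and amplitude $\ep^2$ this
description is proven up to times $\ep^{-3}$, both for homogeneous
\cite{SW} and for periodic chains \cite{GMWZ}. Such waves do not
dissipate. Von Neumann had proposed that a chain should reproduce the
shocks of continuum mechanics, with particle oscillations in the role
of heat. In an ordered chain, however, a steepening wave breaks up into
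coherent dispersive oscillations \cite{Lax,VDO}. Derivations of
conservation laws that reach beyond the first shock have relied on
noise and artificial viscosity added to the dynamics \cite{Fri}.

\vspace{.2cm}

Much less is known if the masses are random. For harmonic chains, the
linear wave equation has been derived on the time scale $1/\ep$
\cite{BHO,MW1}. McGinnis and Wright \cite{MW2} justified the KdV
equation for random chains satisfying a transparency condition. That
condition imposes correlations which suppress backscattering, and it
excludes independent masses. The nonlinear long wave dynamics of the
chain with independent masses remained an open problem.

\vspace{.2cm}

This problem is solved here. Take independent masses of mean $1$ and
variance $\sigma^2$, and springs with force law $r+\alpha r^2+\ldots$.
Then, for almost every configuration, a right-moving wave of amplitude
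$\ep$ is given up to times of order $\ep^{-2}$ by
$\ep\,U(\ep^2t,\ep(x_n-t))$, where $x_n$ is an explicit random walk and
\begin{equation}
\label{eq-intro}
\partial_\tau U+\alpha\,U\partial_XU
\;=\;\frac{\sigma^2}{8}\,\partial_X^2U\;.
\end{equation}
Random springs are covered as well. If the amplitude is increased by a
slowly diverging factor, the limit is the entropy solution of the
inviscid Burgers equation, shocks included. In this regime of weak
shocks, frozen disorder thus produces the behavior that von Neumann
expected.

\vspace{.2cm}

The closest earlier work belongs to the theory of randomly layered
continua. There the front of a linear pulse acquires a random delay
and a deterministic Gaussian broadening. This was predicted by
O'Doherty and Anstey and proven, as a limit in distribution, in
\cite{CF,LBP}; see also \cite{FGPS}. The idea that the broadening acts
as a viscosity on nonlinear pulses is due to Fouque, Garnier and
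Nachbin \cite{FGN}. By asymptotic analysis they obtained an equation
of Burgers type for shallow water over a weakly random bottom. To my
knowledge, no error bound for the full nonlinear dynamics has been
available. The obstacle is that the scattered wave, called the coda,
carries a finite fraction of the energy. It cannot be treated as a
remainder in an energy estimate.

\vspace{.2cm}

The way around this obstacle comes from the work of Jitomirskaya,
Schulz-Baldes and Stolz \cite{JSS} on quantum transport in random
polymer models. At distance $\ep$ from an energy where the transfer
matrices are commuting rotations, their products are governed by random
Weyl sums. These behave like random walks, so that states spread over
about $\ep^{-2}$ sites. For a chain, zero frequency is such a critical
energy, and the Lyapunov exponent at frequency $\omega$ is about
$\sigma^2\omega^2/8$ \cite{MI}. This is the symbol of the damping in
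(\ref{eq-intro}). The energy lost by the front should then be spread
over $\ep^{-2}$ sites instead of $\ep^{-1}$. The coda is therefore
smaller than the front by a factor $\ep^{1/2}$ at each site, and it
stays in the linear regime.

\vspace{.2cm}

The proof uses modified Pr\"ufer variables and their second order
expansion as in \cite{PF,JSS}. The main new estimate (Theorem
\ref{theo-weyl}) bounds the Weyl sums after integration over the
frequency, uniformly in time. It gives an almost sure description of
the harmonic chain at all sites and for all slowly varying sources at
once (Theorem \ref{theo-linear}). The nonlinear chain is then reached
by the relative energy method \cite{Daf}.

\section{Model and main results}
\label{sec-res}

Let $(m_n,V_{n+1})_{n\in\ZZ}$ be independent and identically
distributed pairs, each consisting of a mass and the potential of the
spring to its right. Suppose that $V_n(0)=V_n'(0)=0$, that the $V_n$
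are uniformly bounded in $C^4$ on a fixed neighborhood of $0$, and
that $m_n$ and $V_n''(0)$ lie in a fixed compact subset of
$(0,\infty)$. The elongations $r_n$, forces $f_n$ and velocities $v_n$
obey
\begin{equation}
\label{eq-chain}
\dot r_n=v_n-v_{n-1}\;,\qquad
m_n\dot v_n=f_{n+1}-f_n\;,\qquad
f_n=V_n'(r_n)\;.
\end{equation}
The state will be described by the column vectors $u_n=(f_n,v_n)^t$.
The energy $\sum_n(\frac12m_nv_n^2+V_n(r_n))$ is conserved. Hence data
which are small in $\ell^2$ lead to a unique global solution, which
stays small in $\ell^2$.

The inverse function $g_n$ of $V_n'$ satisfies
\begin{equation}
\label{eq-g}
g_n'(f)=k_n-2\beta_nf+\Oo(f^2)\;,\qquad
k_n=\frac1{V_n''(0)}\;,\qquad
\beta_n=\frac{V_n'''(0)}{2\,V_n''(0)^3}\;.
\end{equation}
Choose units such that $\EE(m_n)=\EE(k_n)=1$, and set
$$
\mu_n=\frac{k_{n+1}+m_n}2\;,\qquad
\delta_n=\frac{k_{n+1}-m_n}2\;,\qquad
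\alpha=\EE(\beta_n)\;,\qquad
\nu=\frac12\,\EE(\delta_n^2)\;.
$$
Thus $\EE(\mu_n)=1$ and $\EE(\delta_n)=0$. It is assumed throughout
that $\nu>0$, which means that $m_nV_{n+1}''(0)$ is not almost surely
constant. The travel times $x_n$ are defined by $x_0=0$ and
$x_{n+1}-x_n=\mu_n$.

\vspace{.2cm}

\noindent {\bf Example} If $V_n'(r)=r+\alpha r^2+\Oo(r^3)$ and the
masses have variance $\sigma^2$, then $\nu=\sigma^2/8$ as in
(\ref{eq-intro}). The masses may take only two values.

\vspace{.2cm}

Let $\ee_+=(1,-1)^t$ and $\ee_-=(1,1)^t$ be the polarizations of
right- and left-moving waves. The initial data are
\begin{equation}
\label{eq-data}
u_n(0)\;=\;\ep R\,\big(U_0^+(\ep n)\,\ee_++U_0^-(\ep n)\,\ee_-\big)\;,
\end{equation}
with real Schwartz functions $U_0^\pm$. The parameter $R=R(\ep)>0$
plays the role of a Reynolds number. Let $U^\pm(\tau,X)$ solve
\begin{equation}
\label{eq-burgers}
\partial_\tau U^\pm\pm\alpha R\,U^\pm\partial_XU^\pm
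=\nu\,\partial_X^2U^\pm\;,\qquad U^\pm(0,\cdot)=U_0^\pm\;.
\end{equation}
Errors are measured in mean square over one wavelength, uniformly
along the chain:
$$
\|h\|_{(\ep)}^2\;=\;\sup_{y\in\RR}\;\ep\sum_{|n-y|\le1/\ep}|h_n|^2\;.
$$

\begin{theo}
\label{theo-burgers}
For almost every chain the following holds. Let $U_0^\pm$ be Schwartz
functions, let $T,\kappa>0$ and suppose $R=o(\log\frac1\ep)$. Then for
all sufficiently small $\ep$ and all $0\le t\le T\ep^{-2}(1+R)^{-1}$,
the solution of {\rm (\ref{eq-chain})}, {\rm (\ref{eq-data})} satisfies
\begin{equation}
\label{eq-main}
\Big\|\,\frac{u_n(t)}{\ep R}-\sum_\pm
U^\pm\big(\ep^2t,\ep(x_n\mp t)\big)\,\ee_\pm\Big\|_{(\ep)}
\;\le\;\ep^{\frac12-\kappa}\;.
\end{equation}
\end{theo}

\begin{rem}
{\rm The exponent $\frac12$ cannot be improved. Take $R=1$ and
non-zero data. Formula (\ref{eq-hopf}) below shows that
$U^\pm(\tau)\to0$ in $L^2$. At a large fixed $\tau=\ep^2t$, the
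difference in (\ref{eq-main}) therefore has squared $\ell^2$-norm at
least $c/\ep$, by energy conservation. Energy travels at bounded
speed, so that most of this norm lies on $\Oo(\ep^{-2})$ sites. Hence
the left side of (\ref{eq-main}) is at least $c'\ep^{1/2}$.}
\end{rem}

\begin{rem}
{\rm The KdV amplitude corresponds to $R=\ep$. In that case
(\ref{eq-burgers}) is the heat equation to leading order. The pulse is
flattened at times of order $\ep^{-2}$, at which the KdV equation
would still leave it unchanged. Thus the KdV approximation of
\cite{MW2} fails for independent masses.}
\end{rem}

For $R\to\infty$, the viscosity disappears from the equation, but it
still selects the solution. Let $W^\pm(\tau,X)$ be the entropy
solutions of
$\partial_\tau W^\pm\pm\frac\alpha2\,\partial_X(W^\pm)^2=0$ with data
$U_0^\pm$. If $\alpha\ne0$, every non-zero datum develops a shock in
finite time.

\begin{theo}
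\label{theo-shock}
Suppose that $R\to\infty$ and $R=o(\log\frac1\ep)$. Fix any $\tau>0$
and put $t=\tau/(\ep^2R)$. Then, as $\ep\to0$,
$$
\frac1{\ep R}\;u_{\lfloor\pm t+X/\ep\rfloor}(t)\;\longrightarrow\;
W^\pm(\tau,X)\,\ee_\pm\qquad\mbox{in }L^2_{\rm loc}(\RR,dX)\;,
$$
in probability. The convergence is almost sure if
$R/\log\log\frac1\ep\to\infty$.
\end{theo}

\begin{rem}
{\rm The proof loses factors $e^{CR}$, which is the reason for the
restriction on $R$. Nothing is claimed about larger amplitudes, in
particular about shocks of order one.}
\end{rem}

Both theorems rest on a result for the driven harmonic chain
\begin{equation}
\label{eq-linear}
M\dot w=Dw+S\;,\qquad
M_n=\begin{pmatrix}k_n&0\\0&m_n\end{pmatrix},\qquad
(Du)_n=\begin{pmatrix}v_n-v_{n-1}\\ f_{n+1}-f_n\end{pmatrix}.
\end{equation}
Note that $D$ is skew-adjoint. For a compactly supported source $S$,
let $w$ be the solution which vanishes in the remote past. Put
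$\Pi_\pm=\frac12\ee_\pm\ee_\pm^t$ and
$E=\big(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\big)$. Let
$P_{jl}=\Pi_+$ for $j>l$, $P_{jl}=\Pi_-$ for $j<l$ and
$P_{ll}=\Pi_--E$. The effective response to $S$ is
\begin{equation}
\label{eq-weff}
w^{\rm eff}_j(t)\;=\;\sum_lP_{jl}\,
\big(e^{\nu|j-l|\partial_t^2}S_l\big)(t-|x_j-x_l|)\;.
\end{equation}
Each signal is delayed by its travel time and convolved with a
Gaussian.

\begin{theo}
\label{theo-linear}
For almost every chain and all $T,\kappa>0$ there are an integer $K$
and $\ep_0>0$ with the following property. If $\ep<\ep_0$ and $S$ is
smooth and supported in $|l|\le\ep^{-3}$, $|t|\le T\ep^{-2}$, then
$$
\sup_{j\in\ZZ,\;|t|\le T\ep^{-2}}|w_j(t)-w_j^{\rm eff}(t)|
\;\le\;\ep^{\frac32-\kappa}\,\sum_l\int dt\,
\big(|S_l|+\ep^{-K}|\partial_t^KS_l|\big)\;.
$$
\end{theo}

The source is allowed to depend on the chain in an arbitrary way. This
is essential in Section \ref{sec-dynamics}, where it travels with the
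random front.

\section{Basic formulas}
\label{sec-basic}

The estimates in this section hold for every chain. The letters $c,C$
denote positive constants which may change from line to line.

\subsection{Transfer matrices}

Let $s=\eta+\ii\omega$ with $\eta>0$. The equation $sMu=Du$ reads
$f_{n+1}=f_n+sm_nv_n$ and $v_{n+1}=v_n+sk_{n+1}f_{n+1}$. Write
$u_n=a_n\ee_-+b_n\ee_+$ and
$\xi_n=\frac12m_nk_{n+1}=\frac12(\mu_n^2-\delta_n^2)$. Then
\begin{equation}
\label{eq-transfer}
\begin{pmatrix}a_{n+1}\\b_{n+1}\end{pmatrix}=
\begin{pmatrix}
1+s\mu_n+s^2\xi_n&s\delta_n-s^2\xi_n\\
-s\delta_n-s^2\xi_n&1-s\mu_n+s^2\xi_n
\end{pmatrix}
\begin{pmatrix}a_n\\b_n\end{pmatrix}.
\end{equation}
These matrices have determinant $1$. At $s=0$ they are all equal to
the identity, so that this point is critical in the sense of
\cite{JSS}. The flux $J_n={\rm Re}(f_n\overline{v_n})=|a_n|^2-|b_n|^2$
satisfies
\begin{equation}
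\label{eq-flux}
J_{n+1}-J_n\;=\;\eta\,\big(m_n|v_n|^2+k_{n+1}|f_{n+1}|^2\big)\;.
\end{equation}

\subsection{Modified Pr\"ufer variables}

The resolvent $G=(sM-D)^{-1}$ exists and satisfies $\|G\|\le C/\eta$.
As for any bounded Jacobi matrix, there are independent solutions
$\phi$ and $\psi$ of $sMu=Du$ which are square summable at $-\infty$
and $+\infty$ respectively. Each is unique up to a factor. From now on
$a_n,b_n,J_n$ refer to $\phi$. Summing (\ref{eq-flux}) from $-\infty$
gives $J_n>0$. One can therefore set
$$
\rho_n=\frac{b_n}{a_n}\;,\qquad
Y_n=\frac{|a_n|^2}{J_n}=\frac1{1-|\rho_n|^2}\;.
$$
The pair $(a_n,\rho_n)$ is the analog at complex frequency of the
modified Pr\"ufer amplitude and phase factor. The latter has become a
reflection coefficient in the unit disc.

\begin{lemma}
\label{lem-flux}
For $|s|\le1$ and $j\le n$,
\begin{equation}
\label{eq-apriori}
Y_{n+1}\le\Big|\frac{a_{n+1}}{a_n}\Big|^2\frac{Y_n}{1+c\eta Y_n}
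\le\frac C\eta\;,\qquad
\Big|\frac{a_j}{a_n}\Big|^2\le Y_j\,e^{-c\eta(n-j)}\;.
\end{equation}
\end{lemma}

\noindent {\bf Proof:} Because $f_n=f_{n+1}-sm_nv_n$, the right side
of (\ref{eq-flux}) is at least $c\eta|a_n|^2$. Hence
$J_{n+1}\ge J_n(1+c\eta Y_n)$. This gives the first claim, since
$|a_{n+1}/a_n|\le C$ by (\ref{eq-transfer}). For the second, use
$Y_n\ge1$ and $|a_j/a_n|^2\le Y_jJ_j/J_n$. \qed

\subsection{Green's function}

Let $G(j,l)$ be the $2\times2$ blocks of $G$, and let
$\Sigma={\rm diag}(1,-1)$, so that $\Sigma\ee_\pm=\ee_\mp$.

\begin{lemma}
\label{lem-green}
For $j>l$ one has $G(j,l)=\Sigma\,G(l,j)^t\,\Sigma$. For $j\le l$,
\begin{equation}
\label{eq-green}
G(j,l)+{\bf 1}_{j=l}\,E\;=\;\frac12\,(\ee_-+\rho_j\ee_+)
\Big(\frac{a_j}{a_l}\,\ee_--B_{jl}\,(\ee_++\rho_l\ee_-)\Big)^t,
\end{equation}
where
$$
B_{jl}\;=\;\sum_{n\ge l}(s\delta_n-s^2\xi_n)\,
\frac{a_ja_l}{a_na_{n+1}}\;.
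$$
\end{lemma}

\noindent {\bf Proof:} Normalize the constant Wronskian by
$\det(\psi_n,\phi_n)=2$. Consider a source $S=(S^f,S^v)^t$ at the site
$l$. The solution of $(sM-D)u=S$ equals $A_-\phi$ to the left of $l$
and in the first component at $l$. It equals $A_+\psi$ to the right of
$l$ and in the second component at $l$. The two equations at $l$ state
that $A_-\phi_l-A_+\psi_l=(S^v,S^f)^t$. Thus
$$
2A_-=(\Sigma\psi_l)^tS\;,\qquad 2A_+=(\Sigma\phi_l)^tS\;,\qquad
u_l=A_-\phi_l-ES\;.
$$
This proves the symmetry, and shows that the left side of
(\ref{eq-green}) is $\frac12\phi_j(\Sigma\psi_l)^t$.

As $\det(\ee_+,\phi_n)=2a_n$, there are numbers $z_n$ with
$\psi_n=z_n\phi_n+\ee_+/a_n$. The first row of (\ref{eq-transfer}),
applied to $\psi$, gives
$z_{n+1}-z_n=(s\delta_n-s^2\xi_n)/(a_na_{n+1})$. Moreover $z_n\to0$ at
$+\infty$, because $z_na_n\to0$ and $|a_n|^2\ge J_0$ for $n\ge0$.
Hence $a_ja_lz_l=-B_{jl}$, and (\ref{eq-green}) follows. \qed

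\subsection{The Burgers equation}

\begin{lemma}
\label{lem-burgers}
One has $|U^\pm|\le C$ and $|\partial_XU^\pm|\le C(1+R)$. On bounded
$\tau$-intervals, each Schwartz seminorm of $U^\pm(\tau)$ and of
$\partial_\tau U^\pm(\tau)$ is at most $Ce^{CR}$, with $C$ depending
on the seminorm.
\end{lemma}

\noindent {\bf Proof:} Drop the sign, and put
$\gamma=\pm\alpha R/(2\nu)$ and
$h(X)=\exp(-\gamma\int_{-\infty}^XU_0)$. The Hopf-Cole formula
\cite{Hop} gives
\begin{equation}
\label{eq-hopf}
U=\frac{e^{\nu\tau\partial_X^2}(U_0h)}{e^{\nu\tau\partial_X^2}h}\;,
\qquad
\partial_XU=
\frac{e^{\nu\tau\partial_X^2}\big((U_0'-\gamma U_0^2)h\big)}
{e^{\nu\tau\partial_X^2}h}+\gamma U^2\;.
\end{equation}
Both quotients are weighted averages, which proves the first two
bounds. The function $1/h$, each derivative of $h$ and each Schwartz
seminorm of $U_0h$ are bounded by $Ce^{CR}$. Together with
(\ref{eq-burgers}) this gives the remaining ones. \qed

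\section{Asymptotics near the critical frequency}
\label{sec-asym}

\subsection{Scales and moments}

Fix $0<\zeta<\frac12$. In this section and the next,
$$
\Lambda=\ep^{-\zeta}\;,\qquad\eta=\ep^2\;,\qquad
|\omega|\le\Lambda\ep\;,\qquad N=\lceil\Lambda\ep^{-2}\rceil\;.
$$
For a random quantity $Z$ and a number $y>0$, write $Z\preceq y$ if
$$
\big(\EE|Z|^p\big)^{1/p}\;\le\;C_{p,\zeta}\,\Lambda^C\,y
\qquad\mbox{for all }1\le p<\infty\;,
$$
uniformly in small $\ep$, in $\omega$ and in all lattice sites. The
exponent $C$ must not depend on $p$ or $\zeta$. By H\"older's
inequality such bounds can be multiplied.

Let $\Ff_n$ be the $\sigma$-algebra generated by $(m_j,V_{j+1})$,
$j<n$, and $\EE_n$ the conditional expectation. Then $\rho_n$, $Y_n$
and $a_j/a_n$, $j\le n$, are $\Ff_n$-measurable, while
$(\mu_n,\delta_n)$ is independent of $\Ff_n$. For martingale
differences $d_n$ and $p\ge2$, Burkholder's inequality \cite{Bur}
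states that $\EE|\sum d_n|^p\le C_p\,\EE(\sum|d_n|^2)^{p/2}$. It
follows that for $\Ff_{n+1}$-measurable $Z_n$ and any interval $I$,
\begin{equation}
\label{eq-burk}
Z_n\preceq y\;,\quad\EE_nZ_n\preceq y'
\qquad\Longrightarrow\qquad
\sum_{n\in I}Z_n\;\preceq\;|I|^{1/2}y+|I|\,y'\;.
\end{equation}

\begin{lemma}
\label{lem-moment}
$Y_n\preceq1$. Consequently $a_j/a_n\preceq1$ for $j\le n$.
\end{lemma}

\noindent {\bf Proof:} By (\ref{eq-transfer}),
$|a_{n+1}/a_n|^2=1+2\delta_n{\rm Re}(s\rho_n)+\Oo(\Lambda^2\eta)$.
Hence $\EE_n|a_{n+1}/a_n|^{2p}\le1+C_p\Lambda^2\eta$. As
$\eta Y_n\le C$, one also has $(1+c\eta Y_n)^{-p}\le1-c'\eta Y_n$ for
$p\ge1$. The sequence $Y_n$ is stationary and bounded, so that
(\ref{eq-apriori}) yields
$$
\EE\,Y_0^p\;\le\;(1+C_p\Lambda^2\eta)\,
\big(\EE\,Y_0^p-c'\eta\,\EE\,Y_0^{p+1}\big)\;.
$$
Thus $\EE\,Y_0^{p+1}\le C_p'\Lambda^2\,\EE\,Y_0^p$. H\"older's
inequality turns this into
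$(\EE\,Y_0^{p+1})^{1/(p+1)}\le C_p'\Lambda^2$. \qed

\subsection{Calculation of transmission and reflection}

\begin{defini}
\label{def-slow}
Let $n$ range over an interval $[n_0,n_1]$ with $n_1-n_0\le N$.
A sequence $\Nn_n(\omega)$ is called negligible if $\Nn_n$ is
$\Ff_{n+1}$-measurable, $\Nn_n\preceq\ep^2$ and
$\EE_n\Nn_n\preceq\ep^3$. A sequence $A_n(\omega)$ is called slow if
$A_n$ is $\Ff_n$-measurable and
$$
A_n\preceq1\;,\qquad A_{n+1}-A_n\preceq\ep\;,\qquad
\EE_n(A_{n+1}-A_n)\preceq\ep^2\;.
$$
\end{defini}

Products of slow sequences are slow. A slow sequence times a
negligible one is negligible. By (\ref{eq-burk}), the sum of a
negligible sequence is $\preceq\ep$. Now set
$q=e^{-\eta-\nu\omega^2}$ and $\lambda=\EE(\xi_n+\mu_n\delta_n)$.

\begin{proposi}
\label{prop-expand}
Up to negligible sequences,
\begin{align}
e^{\ii\omega\mu_n}\frac{a_n}{a_{n+1}}
&=q-\ii\omega\delta_n\rho_n
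-\omega^2(\lambda\rho_n+2\nu\rho_n^2)\;,\label{eq-ex1}\\
e^{2\ii\omega\mu_n}\rho_{n+1}
&=q^2\rho_n-\ii\omega\delta_n(1+\rho_n^2)
+\omega^2(\lambda-\lambda\rho_n^2-2\nu\rho_n^3)\;,\label{eq-ex2}\\
(s\delta_n-s^2\xi_n)\frac{a_n}{a_{n+1}}
&=\ii\omega\delta_n+\omega^2(\lambda+2\nu\rho_n)\;.\label{eq-ex3}
\end{align}
\end{proposi}

\noindent {\bf Proof:} Omit the index $n$ on the right, and put
$\hat\lambda=\xi+\mu\delta$. Since $|\rho|<1$ and
$2\xi=\mu^2-\delta^2$, (\ref{eq-transfer}) gives, with errors
$\Oo(|s|^3)$,
\begin{align*}
e^{s\mu_n}\,a_n/a_{n+1}&=1-s\delta\rho
+s^2\big(\tfrac12\delta^2+\hat\lambda\rho+\delta^2\rho^2\big)\;,\\
e^{s\mu_n}\,b_{n+1}/a_n&=\rho-s\delta
-s^2\big(\hat\lambda+\tfrac12\delta^2\rho\big)\;,\\
e^{2s\mu_n}\rho_{n+1}&=\rho-s\delta(1+\rho^2)
+s^2\big(\delta^2\rho-\hat\lambda+\hat\lambda\rho^2
+\delta^2\rho^3\big)\;,\\
(s\delta_n-s^2\xi_n)\,a_n/a_{n+1}&=s\delta
-s^2\big(\hat\lambda+\delta^2\rho\big)\;.
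\end{align*}
The third line is the product of the first two. Now
$s^2=-\omega^2+\Oo(\Lambda\ep^3)$. The sequences $\eta(\mu-1)$,
$\eta\delta$, $\omega^2(\delta^2-2\nu)$ and
$\omega^2(\hat\lambda-\lambda)$ are negligible, also after
multiplication by powers of $\rho$. Expanding $e^{-\eta\mu}$ and $q$
finishes the proof. \qed

\subsection{Oscillatory sums}

Let $\theta_n=\omega(x_n-x_{n_0})$, which is $\Ff_n$-measurable. By
Proposition \ref{prop-expand} and Lemma \ref{lem-moment}, the sequences
\begin{equation}
\label{eq-slow}
e^{2\ii\theta_n}\rho_n\;,\qquad
e^{\ii\theta_n}\frac{a_j}{a_n}\quad(j\le n_0)\;,\qquad
q^{\,n_1-1-n}
\end{equation}
are slow. So is every constant sequence which is
$\Ff_{n_0}$-measurable and bounded by $1$.

\begin{proposi}
\label{prop-osc}
If $A_n$ is slow and $d\ne0$ is a fixed integer, then
$$
\sum_{n=n_0}^{n_1-1}\omega^2e^{\ii d\theta_n}A_n\;\preceq\;\ep\;.
$$
\end{proposi}

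\noindent {\bf Proof:} Let $Z_n=e^{\ii d\theta_n}A_n$. Then
$Z_{n+1}-Z_n\preceq\ep$, and $\EE(\mu_n)=1$ implies
$\EE_n(Z_{n+1}-Z_n)-\ii d\omega Z_n\preceq\ep^2$. Thus
$\ii d\omega^2Z_n$ differs from $\omega(Z_{n+1}-Z_n)$ by a negligible
sequence. The sum of the latter terms telescopes and is $\preceq\ep$.
\qed

\section{Large deviation estimates}
\label{sec-dev}

The terms of first order in Proposition \ref{prop-expand} add up to
Weyl sums which are of order one at each frequency. They only become
small when frequencies are superposed. This is measured by
$$
\|Z\|_*\;=\;\sup_{t\in\RR}\,\Big|\int_{|\omega|\le\Lambda\ep}
d\omega\;e^{\ii\omega t}\,Z(\omega)\Big|\;.
$$
Multiplication by $e^{\ii\omega y}$ does not change $\|Z\|_*$, even if
$y\in\RR$ is random. Moreover $Z\preceq\ep$ implies
$\|Z\|_*\preceq\ep^2$.

\begin{theo}
\label{theo-weyl}
If $A_n$ is slow and $d\ne0$ is a fixed integer, then
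$$
\Big\|\sum_{n=n_0}^{n_1-1}\omega\,\delta_n\,e^{\ii d\theta_n}A_n
\Big\|_*\;\preceq\;\ep^{3/2}\;.
$$
\end{theo}

The proof is postponed to Section \ref{sec-weyl}. The theorem is used
to compare the Green's function with
$$
\Gamma_{jl}(s)\;=\;\exp\big(-s|x_j-x_l|+\nu s^2|j-l|\big)\;.
$$
For small $\eta$ one has $|\Gamma_{jl}|\le e^{-c\eta|j-l|}$ for all
real $\omega$.

\begin{theo}
\label{theo-green}
There is a constant $C_0$, independent of $\zeta$, such that almost
surely
$$
\|G(j,l)-\Gamma_{jl}P_{jl}\|_*\;\le\;\Lambda^{C_0}\,\ep^{3/2}
$$
for all sufficiently small $\ep\in\{2^{-1},2^{-2},\ldots\}$, all
$|l|\le\ep^{-3}$ and all $j\in\ZZ$.
\end{theo}

\noindent {\bf Proof:} If $|j-l|>N$, both terms are
$\Oo(\eta^{-2}e^{-c\Lambda})$ by Lemmas \ref{lem-flux} and
\ref{lem-green}. There are at most $\ep^{-6}$ other pairs $(j,l)$. By
Markov's inequality with large $p$ and the Borel-Cantelli lemma, it
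suffices to prove
$\|G(j,l)-\Gamma_{jl}P_{jl}\|_*\preceq\ep^{3/2}$ for each of them.
By the symmetry in Lemma \ref{lem-green} one may assume
$0\le l-j\le N$.

Let $\Gamma'=e^{-\ii\omega(x_l-x_j)}q^{l-j}$. The exponents of
$\Gamma'$ and $\Gamma_{jl}$ have non-positive real parts. They differ
by $\eta(x_l-x_j-l+j)+\Oo(\Lambda\ep^3N)\preceq\ep$. Hence
$\Gamma'-\Gamma_{jl}\preceq\ep$. In view of (\ref{eq-green}), it
remains to show that
\begin{equation}
\label{eq-three}
\big\|Z\,(a_j/a_l-\Gamma')\big\|_*\;,\qquad
\|\rho_j\Gamma'\|_*\;,\qquad\|ZZ'B_{jl}\|_*
\end{equation}
are $\preceq\ep^{3/2}$ for $Z\in\{1,\rho_j\}$ and
$Z'\in\{1,\rho_l\}$. Each of the three functions will be written in
terms of negligible sequences and of the sums in Theorem
\ref{theo-weyl} and Proposition \ref{prop-osc}. In each case $A_n$ is a
product of the sequences (\ref{eq-slow}) and of constant ones, and one
only has to check that $d\ne0$.

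For the first, take $[n_0,n_1]=[j,l]$ and
$X_n=e^{\ii\theta_n}a_j/a_n$. Iterating (\ref{eq-ex1}) gives
$$
e^{\ii\theta_l}\Big(\frac{a_j}{a_l}-\Gamma'\Big)
=\sum_{n=j}^{l-1}q^{l-1-n}X_n\big(-\ii\omega\delta_n\rho_n
-\omega^2(\lambda\rho_n+2\nu\rho_n^2)+\Nn_n\big)\;.
$$
Since $\rho_n$ is $e^{-2\ii\theta_n}$ times a slow sequence, only
$d=-2,-4$ occur.

For the second, take $[n_0,n_1]=[j-N,j]$. Iterating (\ref{eq-ex2})
shows that $e^{2\ii\theta_j}\rho_j$ is equal to
$$
\Oo(e^{-\Lambda})+\sum_{n=j-N}^{j-1}q^{2(j-1-n)}e^{2\ii\theta_n}
\big(-\ii\omega\delta_n(1+\rho_n^2)
+\omega^2(\lambda-\lambda\rho_n^2-2\nu\rho_n^3)+\Nn_n\big)\;.
$$
Here $d=2,-2,-4$ occur. The factor $q^{l-j}$ of $\Gamma'$ is a
constant sequence, and its phase does not affect $\|\cdot\|_*$.

For the third, take $[n_0,n_1]=[l,l+N]$. By (\ref{eq-ex3}) and Lemma
\ref{lem-flux},
$$
B_{jl}=\Oo(\eta^{-2}e^{-c\Lambda})+\sum_{n=l}^{l+N-1}
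\frac{a_j}{a_n}\,\frac{a_l}{a_n}\,
\big(\ii\omega\delta_n+\omega^2(\lambda+2\nu\rho_n)+\Nn_n\big)\;.
$$
Now $d=-2,-4$. This proves the bounds on (\ref{eq-three}). \qed

\subsection{Weyl sums in the time domain: Proof of Theorem
\ref{theo-weyl}}
\label{sec-weyl}

For a function $A(\omega)$, let
$\widehat A(t)=\int_{|\omega|\le\Lambda\ep}d\omega\,
e^{\ii\omega t}\omega A(\omega)$. Put $y_n=d\,(x_n-x_{n_0})$ and
$$
H(t)=\sum_{n=n_0}^{n_1-1}\delta_n\,\widehat A_n(t+y_n)\;,\qquad
Q(t)=\sum_{n=n_0}^{n_1-1}|\widehat A_n(t+y_n)|^2\;.
$$
The quantity to be bounded is $\sup_t|H(t)|$. For fixed $t$ the terms
of $H(t)$ are martingale differences, so that
$\EE|H(t)|^p\le C_p\,\EE\,Q(t)^{p/2}$.

The point is that the echoes from different sites arrive at different
times. Indeed, as $d\ne0$, the points $y_n$ are separated by a fixed
distance. Sobolev's inequality on disjoint intervals and Plancherel's
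identity therefore give, for any single function $A$ and every $t$,
\begin{equation}
\label{eq-sampling}
\sum_n|\widehat A(t+y_n)|^2
\le C\int dy\,\big(|\widehat A(y)|^2+|\widehat A\,'(y)|^2\big)
\le C\int_{|\omega|\le\Lambda\ep}\!d\omega\;\omega^2|A(\omega)|^2\;.
\end{equation}

The dependence of $A_n$ on $n$ is removed by the dyadic decomposition
of Rademacher and Menshov. For each interval
$I=[n',n'')\subset[n_0,n_1)$ such that $I-n_0$ is dyadic, put
$A_I=A_{n''}-A_{n'}$. Also put $A_\emptyset=A_{n_0}$. Every $A_n$ is a
sum of at most $2+\log_2N$ different $A_I$. The Cauchy-Schwarz
inequality and (\ref{eq-sampling}) imply
$$
\sup_tQ(t)\;\le\;C\log N\int_{|\omega|\le\Lambda\ep}d\omega\;
\omega^2\sum_I|A_I(\omega)|^2\;.
$$
By (\ref{eq-burk}), $A_I\preceq\ep|I|^{1/2}$ for $I\neq\emptyset$.
Hence $\sum_I|A_I|^2\preceq1+\ep^2N\log N$, and consequently
$\sup_tQ(t)\preceq\ep^3$. Plancherel's identity also gives
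$\int dt\,Q(t)\preceq N\ep^3$. For $p\ge2$ it follows that
$$
\EE\int dt\,|H(t)|^p\;\le\;
C_p\,\EE\Big(\sup_tQ(t)^{\frac p2-1}\int dt\,Q(t)\Big)
\;\le\;C_{p,\zeta}\,\Lambda^{Cp}\,\ep^{\frac{3p}2-2}\;.
$$
The Fourier transform of $H$ is supported in $[-1,1]$. So $H$ is
reproduced by convolution with a fixed Schwartz function, and
$\sup|H|\le C\|H\|_{L^p(\RR)}$. Finally $\ep^{-2/p}\le\Lambda$ for
$p\ge2/\zeta$, and smaller $p$ are covered by H\"older's inequality.
\qed

\subsection{Response of the harmonic chain}

\noindent {\bf Proof} of Theorem \ref{theo-linear}: Fix a chain for
which Theorem \ref{theo-green} holds for all rational $\zeta$, and
choose $\zeta$ with $C_0\zeta<\kappa$. Rounding $\ep$ down to a power
of $2$ only changes constants. Let
$\widetilde S_l(s)=\int dt\,e^{-st}S_l(t)$. Laplace inversion along
$s=\ep^2+\ii\omega$ gives
$$
w_j(t)-w_j^{\rm eff}(t)\;=\;\frac1{2\pi}\sum_l\int_\RR d\omega\;
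e^{st}\,\big(G(j,l)-\Gamma_{jl}P_{jl}\big)\,\widetilde S_l(s)\;.
$$
In the range $|\omega|\le\Lambda\ep$, insert the definition of
$\widetilde S_l$ and integrate over $\omega$ first. This part is at
most $Ce^{2T}\Lambda^{C_0}\ep^{3/2}\sum_l\int dt\,|S_l|$. For
$|\omega|>\Lambda\ep$, use $\|G\|\le C\ep^{-2}$, $|\Gamma_{jl}|\le1$
and $|\widetilde S_l|\le e^T|\omega|^{-K}\int dt\,|\partial_t^KS_l|$.
This part is at most
$$
C\,e^{2T}\,\ep^{-1}\Lambda^{1-K}\sum_l\int dt\;
\ep^{-K}|\partial_t^KS_l|\;.
$$
It suffices to take $K\ge1+3/\zeta$. \qed

\section{Nonlinear dynamics}
\label{sec-dynamics}

Fix a chain for which Theorem \ref{theo-linear} holds, and for which
the partial sums of $\mu_n-1$ and $\beta_n-\alpha$ obey the law of the
iterated logarithm in both directions. The proof of Theorem
\ref{theo-burgers} is then deterministic.

Again let $\Lambda=\ep^{-\zeta}$ with $\zeta$ small. Write
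$Z\lesssim y$ if $|Z|\le\Lambda^Cy$ for all small $\ep$, with $C$
independent of $\zeta$. Since $R=o(\log\frac1\ep)$, one has
$e^{CR}\lesssim1$ for every fixed $C$. In particular $R$ and all the
seminorms in Lemma \ref{lem-burgers} are $\lesssim1$. The symbol
$\Oo(R\ep^\infty)$ stands for $R$ times a quantity smaller than every
power of $\ep$.

\subsection{Construction of an approximate solution}

Let $L=\lceil3\Lambda/\ep\rceil$, $N'=\lceil2T\ep^{-2}\rceil$ and
$\tau_n^\pm=\ep^2(L\pm n)$. Define the two fronts by
$$
F_n^\pm(t)\;=\;\ep R\;U^\pm\big(\tau_n^\pm,\ep(x_n\mp t)\big)
\qquad\mbox{if }-L\le\pm n\le N'\;,
$$
and $F_n^\pm=0$ otherwise. For $0\le t\le T\ep^{-2}$,
\begin{equation}
\label{eq-front}
F_n^\pm(t)-\ep R\;U^\pm\big(\ep^2t,\ep(x_n\mp t)\big)
\;\lesssim\;R\ep^2\;.
\end{equation}
Indeed, both terms are $\Oo(R\ep^\infty)$ unless
$|x_n\mp t|\le\Lambda/\ep$. In that case $-L<\pm n<N'$ and
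$x_n-n\lesssim\ep^{-1}$, so that $\tau_n^\pm-\ep^2t\lesssim\ep$.

Let $\chi$ be smooth, equal to $1$ on $[-1,1]$ and supported in
$[-2,2]$. Let $w$ solve (\ref{eq-linear}) with $S=S^++S^-$, where
$$
S_l^\pm(t)=\chi\Big(\frac{\ep(x_l\mp t)}\Lambda\Big)
\left[{\bf 1}_{l=\mp L}\,F_l^\pm(t)\,\ee_\pm
+\beta_l\,\partial_t\big(F_l^\pm(t)^2\big)
\begin{pmatrix}1\\0\end{pmatrix}\right].
$$
The first term launches the pulse and vanishes for $t\ge0$. The second
is the nonlinearity evaluated on the front. Thus $w$ contains the
whole coda, with all its multiple reflections.

\begin{lemma}
\label{lem-approx}
For $0\le t\le T\ep^{-2}$ and $i=0,1$,
\begin{equation}
\label{eq-wbounds}
\big\|\partial_t^i(w-F^+\ee_+-F^-\ee_-)\big\|_{\ell^\infty}
\lesssim R\ep^{\frac32+i}\;,\qquad
\|\partial_t^iw\|_{\ell^2}\lesssim R\ep^{\frac12+i}\;.
\end{equation}
Moreover $\|w(0)-u(0)\|_{\ell^2}\lesssim R\ep$.
\end{lemma}

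\noindent {\bf Proof:} For every fixed $K\ge0$,
\begin{equation}
\label{eq-source}
\sum_l\int dt\,|\partial_t^KS_l|\;\lesssim\;R\ep^K\;.
\end{equation}
Apply Theorem \ref{theo-linear} to $S$ and $\partial_tS$, with
$\kappa=\zeta$ and with $3T$ in place of $T$. This gives
$\partial_t^i(w_j-w_j^{\rm eff})\lesssim R\ep^{3/2+i}$. Furthermore,
$M^{-1}D$ is bounded and only couples neighbors, so that
\begin{equation}
\label{eq-speed}
\big\|e^{tM^{-1}D}(j,l)\big\|\;\le\;e^{C|t|-|j-l|}\;.
\end{equation}
Hence $w_j$ and $\dot w_j$ are $\Oo(R\ep^\infty)$ for
$|j|>C_1\ep^{-2}$ if $C_1$ is large. It remains to calculate
$w_j^{\rm eff}(t)$ for $|j|\le C_1\ep^{-2}$ and $t\le T\ep^{-2}$.
Dropping $\chi$ changes it by $\Oo(R\ep^\infty)$.

Consider the contribution of $S^+$, omit the superscript, and put
$X=\ep(x_j-t)$. For $l\ge j$, the nonlinear term of $S_l$ contributes
$\lesssim R\ep^3(1+\ep|2x_l-x_j-t|)^{-2}$ to (\ref{eq-weff}). The sum
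over these $l$ is $\lesssim R\ep^2$. The launching term contributes
nothing for $j<-L$, because $\Pi_-\ee_+=0$. At $j=-L$ it contributes
$\lesssim R\ep$, and only $\Oo(R\ep^\infty)$ if $t\ge0$. For $j>N'$
everything is $\Oo(R\ep^\infty)$, because $X\ge T/(2\ep)$. Finally,
for $-L<j\le N'$ the sites $l<j$ contribute
\begin{equation}
\label{eq-duhamel}
\ep R\,\Big[e^{\nu\tau_j\partial_X^2}U_0
-\frac R2\,\ep^2\sum_{l=-L}^{j-1}\beta_l\,
e^{\nu(\tau_j-\tau_l)\partial_X^2}\,\partial_X\big(U(\tau_l)^2\big)
\Big](X)\;\ee_+\;.
\end{equation}
The factor of $\beta_l$ is $\lesssim1$, and so is its derivative with
respect to $\tau_l$. The partial sums of $\beta_l-\alpha$ are
$\lesssim\ep^{-1}$. By summation by parts, $\ep^2\sum_l\beta_l$ may
therefore be replaced by $\alpha\int_0^{\tau_j}d\tau$ with an error
$\lesssim\ep$. The bracket then becomes Duhamel's formula for
(\ref{eq-burgers}). Thus (\ref{eq-duhamel}) equals $F_j^+\ee_+$ up to
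an error $\lesssim R\ep^2$.

For $S^-$, left and right are interchanged and the sum in
(\ref{eq-duhamel}) has the opposite sign, in agreement with
(\ref{eq-burgers}). A time derivative adds one $X$-derivative and one
factor $\ep$ to every term. This proves the first bound in
(\ref{eq-wbounds}). It also shows that
$\partial_t^iw_j\lesssim R\ep^{1+i}$ for all $t\le T\ep^{-2}$,
including negative times. The second bound now follows from
(\ref{eq-source}) and the identity
$\frac d{dt}\langle w,Mw\rangle=2\langle w,S\rangle$, applied to $w$
and $\dot w$.

For $t\le0$ the source is supported in $|l|\le L$, $t\ge-2L$. By
(\ref{eq-speed}) and (\ref{eq-data}), both $w(0)$ and $u(0)$ have
$\ell^2$-norm $\Oo(R\ep^\infty)$ outside of $|n|\le CL$. Inside this
interval $x_n-n\lesssim\ep^{-1/2}$. Hence (\ref{eq-front}) and
(\ref{eq-wbounds}) give $w_n(0)-u_n(0)\lesssim R\ep^{3/2}$ there,
which proves the last claim. \qed

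Write $w=(\bar f,\bar v)^t$ and $\bar r_n=g_n(\bar f_n)$.

\begin{lemma}
\label{lem-residual}
For $0\le t\le T\ep^{-2}$,
$$
\partial_t\bar r_n=\bar v_n-\bar v_{n-1}+\Delta_n\;,\qquad
m_n\partial_t\bar v_n=\bar f_{n+1}-\bar f_n\;,
$$
where $\int_0^{T\ep^{-2}}dt\,\|\Delta\|_{\ell^2}\lesssim R\ep$.
\end{lemma}

\noindent {\bf Proof:} The second component of $S$ vanishes for
$t\ge0$, which gives the second equation. Let $F=F^++F^-$. By
(\ref{eq-g}), and up to $\Oo(R\ep^\infty)$ in $\ell^2$,
$$
\Delta_n=\beta_n\,\partial_t\big((F_n-\bar f_n)(F_n+\bar f_n)\big)
-2\beta_n\,\partial_t(F_n^+F_n^-)
+\Oo\big(\bar f_n^{\,2}\,|\partial_t\bar f_n|\big)\;.
$$
Note that $\|\partial_t^iF\|_{\ell^2}\lesssim R\ep^{1/2+i}$. In the
first term, estimate the difference in $\ell^\infty$ and the sum in
$\ell^2$. By (\ref{eq-wbounds}), its $\ell^2$-norm is
$\lesssim R\ep^3$. The norm of the last term is $\lesssim R\ep^{7/2}$.
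The norm of the middle term is $\lesssim R\ep^{5/2}$ for
$t\le\Lambda/\ep$. At later times the fronts have separated and it is
$\Oo(R\ep^\infty)$. Integration over $t$ gives the claim. \qed

\subsection{Stability and the inviscid limit}

\noindent {\bf Proof} of Theorem \ref{theo-burgers}: Consider the
relative energy
$$
\Ee=\sum_n\Big(\frac{m_n}2(v_n-\bar v_n)^2
+V_n(r_n)-V_n(\bar r_n)-V_n'(\bar r_n)(r_n-\bar r_n)\Big)\;.
$$
Both $u$ and $w$ are $\lesssim\ep^{1/2}$ in $\ell^2$. They therefore
stay in a region where the $V_n$ are uniformly convex, and $\Ee$ is
comparable to $\|u-w\|_{\ell^2}^2$. Equation (\ref{eq-chain}), Lemma
\ref{lem-residual} and a summation by parts give
$$
\dot\Ee=\sum_n\partial_t\bar r_n\,
\big(V_n'(r_n)-V_n'(\bar r_n)-V_n''(\bar r_n)(r_n-\bar r_n)\big)
-\sum_n(f_n-\bar f_n)\,\Delta_n\;.
$$
If $\zeta$ is small, Lemma \ref{lem-burgers} and (\ref{eq-wbounds})
yield a bound without powers of $\Lambda$:
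$$
\|\partial_t\bar r\|_{\ell^\infty}\;\le\;
C\ep^2R(1+R)+\Lambda^CR\ep^{5/2}\;\le\;C\ep^2(1+R)^2\;.
$$
Thus
$\dot\Ee\le C\ep^2(1+R)^2\Ee+C\|\Delta\|_{\ell^2}\Ee^{1/2}$. For
$t\le T\ep^{-2}(1+R)^{-1}$, Gronwall's inequality and the last two
lemmas imply
$$
\|u(t)-w(t)\|_{\ell^2}\le Ce^{CT(1+R)}
\Big(\|u(0)-w(0)\|_{\ell^2}+\int_0^tdt'\,\|\Delta\|_{\ell^2}\Big)
\lesssim R\ep\;.
$$
Now $\|h\|_{(\ep)}\le\ep^{1/2}\|h\|_{\ell^2}$ and
$\|h\|_{(\ep)}\le2\|h\|_{\ell^\infty}$. Apply the first inequality to
$u-w$, and the second to (\ref{eq-front}) and (\ref{eq-wbounds}). The
left side of (\ref{eq-main}) is then at most $\Lambda^C\ep^{1/2}$.
Since $C$ does not depend on $\zeta$, one can choose $C\zeta<\kappa$.
\qed

\noindent {\bf Proof} of Theorem \ref{theo-shock}: The functions
$W_R^\pm(\tau,X)=U^\pm(\tau/R,X)$ solve the Burgers equation with
coefficient $\pm\alpha$, viscosity $\nu/R$ and data $U_0^\pm$. Their
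supremum and total variation are bounded by those of the data. By the
vanishing viscosity theorem \cite{Hop}, $W_R^\pm(\tau,\cdot)$ converges
almost everywhere to $W^\pm(\tau,\cdot)$, and hence also in
$L^2_{\rm loc}$.

Let $X$ range over a bounded interval and let
$n=\lfloor\pm t+X/\ep\rfloor$. For small $\ep$,
$$
|\ep(x_n\mp t)-X|\;\le\;
\varrho\;=\;\ep+\ep\max_{|j|\le2t}|x_j-j|\;.
$$
Replacing $\ep(x_n\mp t)$ by $X$ in $W_R^\pm$ costs at most
$2\varrho$ times the total variation in $L^1(dX)$, and thus
$\Oo(\varrho^{1/2})$ in $L^2(dX)$. The opposite front is evaluated at
an argument of size $\ep t=\tau/(\ep R)$, so that it tends to $0$ by
Lemma \ref{lem-burgers}. By Theorem \ref{theo-burgers} with $T=2\tau$,
it only remains to show that $\varrho\to0$. Kolmogorov's inequality
shows that $\varrho-\ep$ is of order $\ep\,t^{1/2}=(\tau/R)^{1/2}$ in
probability. The law of the iterated logarithm gives
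$\varrho-\ep=\Oo\big((R^{-1}\log\log\frac1\ep)^{1/2}\big)$ almost
surely. \qed

\end{document}
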